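\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{{\rm i}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Global fluctuations for 1D log-gas dynamics:\\[1mm] optimal regularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
We consider the generalized Dyson Brownian motion
\[
d\lambda^i_t=\frac1{\sqrt N}dW^i_t-V'(\lambda^i_t)\,dt+\frac{\beta}{2N}\sum_{j\ne i}\frac{dt}{\lambda^i_t-\lambda^j_t},\qquad i=1,\ldots,N.
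\]
Unterberger showed that its global fluctuations converge to a Gaussian process in $C([0,T],H_{-14})$ when $\beta\ge1$ and $V$ is convex and of class $C^{11}$. We obtain convergence in $C([0,T],H_{-\sigma})$ for every $\sigma>1$ and every $\beta>0$, without convexity, when $V'$ is only locally Lipschitz. Both thresholds are sharp: the limit never belongs to $H_{-1}$, and it may fail to be Gaussian if $V'$ is H\"older continuous of any order less than one.

The main step is a local law with Gaussian tails and no logarithmic loss, valid at all scales and for all initial configurations.
\end{quote}

\noindent{\bf Keywords:} Dyson's Brownian motion, log-gas, fluctuations, local law, Stieltjes transform

\smallskip\noindent{\bf Mathematics Subject Classification (2020):} 60B20; 60F05; 60J60; 60K35

\tableofcontents

\section{Introduction and statement of main results}

\subsection{Introduction}

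Fix $\beta>0$. The dynamics of a log-gas of $N$ particles in a potential $V$ is given by
\begin{equation}\label{SDE}
d\lambda^i_t=\frac1{\sqrt N}dW^i_t-V'(\lambda^i_t)\,dt+\frac{\beta}{2N}\sum_{j\ne i}\frac{dt}{\lambda^i_t-\lambda^j_t},\qquad i=1,\ldots,N,
\end{equation}
where the $W^i$ are independent Brownian motions. The model goes back to Dyson \cite{Dys}. The empirical measure $X^N_t=\frac1N\sum_i\delta_{\lambda^i_t}$ converges to a solution $X_t$ of a McKean--Vlasov equation \cite{RS,CL,LLX}. We are interested in the fluctuation process $Y^N=N(X^N-X)$.

We first recall what is known. At equilibrium, Gaussian fluctuations of order $1/N$ were found by Johansson \cite{Joh}. For the dynamics in a harmonic potential they were obtained by Israelsson \cite{Isr}, and Bender \cite{Ben} computed the covariance. The result closest to ours is the Main Theorem of Unterberger \cite{Unt1}, which gives convergence in $C([0,T],H_{-14})$ for $\beta\ge1$ and convex $V\in C^{11}$; the limit is studied further in \cite{Unt2}. The proof in \cite{Unt1} rests on an $L^2$ bound of order $(\Im z)^{-6}$ for the Stieltjes transform of $Y^N_t$.

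A second line of work concerns small scales. Huang and Landon \cite{HL} consider $\beta\ge1$ and $V\in C^4$ with $V''$ bounded below. For short times they bound the Stieltjes transform of the fluctuation by $(\log N)^{C}/\Im z$, and they prove a mesoscopic central limit theorem. Edges are treated in \cite{AH} and, for analytic $V$ and all $\beta>0$, in \cite{HXX}. The support is controlled in \cite{HX} for $V=0$ and arbitrary initial data. At equilibrium, a local law without logarithmic loss is due to Bourgade, Mody and Pain \cite{BMP}. For the mean-field equation itself, Lipschitz drifts are handled through a comparison principle in \cite{BDLL}.

Our aim is to find the optimal form of the theorem of \cite{Unt1}. We use the dual equation of \cite{Isr,Unt1} to identify the limit. From \cite{HL} we take the use of complex characteristics, and the idea of centering by the mean-field solution issued from $X^N_0$. In \cite{Unt1,HL} the drift is expanded to second order off the real axis, which costs several derivatives of $V$. Here we only freeze it at $\Re z$. The remainder is then a linear statistic whose derivative is dominated by a Poisson kernel. Its fluctuation is controlled by Gaussian concentration, and its mean by the expected counting function. We show that the latter stays within $O(1)$ of its mean-field value.

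\subsection{Notations and basic facts}

Put $\theta=\beta/2$ and $\gamma=(1-\theta)/2$. As in \cite{Unt1}, $H_\sigma$ is the $L^2$-Sobolev space of order $\sigma$ on $\R$, and $H_\infty=\bigcap_\sigma H_\sigma$. We write $\|\cdot\|_p$ for the $L^p(\PP)$-norm of a random variable, $\|\cdot\|_{L^p}$ for the norm of a function on $\R$, and $\mathcal W_1$ for the Wasserstein distance.

For $\beta<1$ particles may collide. We use the solution of C\'epa and L\'epingle \cite[Theorem 3.1]{CL}: if $V'$ is Lipschitz, then for every $\beta>0$ and every ordered initial configuration, ties allowed, (\ref{SDE}) has a unique continuous ordered strong solution, and its drift is a.s.\ integrable in time. Locally Lipschitz drifts are treated by localization (Section \ref{s:supp}).

For a probability measure $\nu$ let
\[
\LL_\nu f(x)=\theta\int\frac{f'(x)-f'(y)}{x-y}\,\nu(dy).
\]
It\^o's formula gives
\begin{equation}\label{Ito0}
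d\la X^N_t,f\ra=\Big\la X^N_t,\tfrac12\LL_{X^N_t}f-V'f'+\tfrac\gamma Nf''\Big\ra dt+N^{-3/2}\sum_if'(\lambda^i_t)\,dW^i_t,
\end{equation}
and the McKean--Vlasov equation reads
\begin{equation}\label{MV}
\frac d{dt}\la\mu_t,f\ra=\la\mu_t,\tfrac12\LL_{\mu_t}f-V'f'\ra,\qquad f\in C^2(\R).
\end{equation}
Under the assumptions on $V$ made below, (\ref{MV}) has exactly one compactly supported solution for each compactly supported initial measure (Sections \ref{s:gen} and \ref{s:supp}).

\begin{Definition}
Let $X$ and $\tilde X^N$ be the solutions of (\ref{MV}) issued from $X_0$ and from $X^N_0$. We write
\[
Y^N=N(X^N-X)=D^N+I^N,\qquad D^N=N(X^N-\tilde X^N),\qquad I^N=N(\tilde X^N-X).
\]
\end{Definition}

Thus $D^N$ is the fluctuation created by the dynamics, while $I^N$ is the evolution of the initial fluctuation. Subtracting (\ref{MV}) from (\ref{Ito0}) gives Israelsson's identity: with $\nu^N=\frac12(X^N+\tilde X^N)$,
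\begin{equation}\label{Ito}
d\la D^N_s,f_s\ra=\la D^N_s,\partial_sf_s+\LL_{\nu^N_s}f_s-V'f_s'\ra ds+\gamma\la X^N_s,f''_s\ra ds+\frac1{\sqrt N}\sum_if'_s(\lambda^i_s)\,dW^i_s.
\end{equation}

We always write $z=a+\II b$ with $b>0$, and $\ff_z(x)=1/(x-z)$. If $M(z)=\la\mu,\ff_z\ra$ is the Stieltjes transform of $\mu$, then
\begin{equation}\label{alg}
\tfrac12\la\mu,\LL_\mu\ff_z\ra=\theta MM',\qquad -\tfrac12\la\mu,\LL_\mu\log(\cdot-z)\ra=\tfrac\theta2M^2.
\end{equation}

\subsection{Main result and outline of the article}

\noindent{\bf Assumptions on $V$.} {\em $V'$ is locally Lipschitz, and $xV'(x)\ge-C_V(1+x^2)$ for some $C_V\ge0$.}

\medskip\noindent The second condition prevents explosion. It holds whenever $V''$ is bounded below.

\medskip\noindent{\bf Assumptions on the initial measure.} {\em The initial configuration is independent of the Brownian motions, and:
\begin{itemize}
\item[(i)] $\PP[\max_i|\lambda^i_0|>R_0]\to0$ for some $R_0>0$;
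\item[(ii)] $X^N_0$ converges weakly, in probability, to a deterministic probability measure $X_0$.
\end{itemize}
For the statements on $Y^N$ we also assume:
\begin{itemize}
\item[(iii)] $Y^N_0$ converges in law to some $Y_0$ in some space $H_{-k}$, and one of the following holds:

(a) $\|Y^N_0\|_{H_{-1}}$ is bounded in probability;

(b) $\|Y^N_0\|_{H_{-\sigma}}$ is bounded in probability for each $\sigma>1$, and $V''$ is locally H\"older continuous of some order $\alpha>0$.
\end{itemize}}

\noindent The convergence of $Y^N_0$ is not listed in \cite{Unt1}, but it is part of the conclusion there at $t=0$. The hypotheses of \cite{Unt1} include $\|\la Y^N_0,\ff_z\ra\|_2\le C/b$, so they imply (i), (ii) and (b); see Lemma \ref{l:Sob}.

Fix $T>0$ and let $R$ be the radius given by Lemma \ref{l:supp}. Let $v=\chi V'$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ on $[-R-1,R+1]$. Let $v_\delta$ be a mollification of $v$ at scale $\delta$. For $t\le T$ and $\phi\in H_\infty$, let $f^\delta$ solve the dual equation
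\begin{equation}\label{dual}
\partial_sf^\delta_s=v_\delta\,(f^\delta_s)'-\LL_{X_s}f^\delta_s\quad(0\le s\le t),\qquad f^\delta_t=\phi.
\end{equation}
We show in Section \ref{s:gen} that $(f_s^\delta)'$ converges in $L^2$ as $\delta\to0$, and we call the limit $f'_s$. Let $\tilde f$ be associated in the same way with a second pair $(\tilde t,\tilde\phi)$.

\bigskip\noindent{\bf Main Theorem (Gaussianity with optimal regularity).} {\em Let $\beta>0$, let $V$ be as above, and assume (i) and (ii).
\begin{enumerate}
\item For every $\sigma>1$, $D^N$ converges in law in $C([0,T],H_{-\sigma})$ to a Gaussian process $D$, with
\begin{align}
\E\la D_t,\phi\ra&=\frac12\Big(1-\frac\beta2\Big)\lim_{\delta\to0}\int_0^t\la X_s,(f^\delta_s)''\ra\,ds,\label{mean}\\
{\rm Cov}\big(\la D_t,\phi\ra,\la D_{\tilde t},\tilde\phi\ra\big)&=\int_0^{t\wedge\tilde t}\la X_s,f'_s\tilde f'_s\ra\,ds.\label{cov}
\end{align}
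Moreover, the variables $\la D^N_t,\phi\ra$ with $\phi\in H_1$ have jointly Gaussian limits.
\item If (iii) also holds, then $Y^N$ converges in law in the same spaces to the process
\[
\la Y_t,\phi\ra=\la Y_0,f_0\ra+\la D_t,\phi\ra,
\]
where $D$ is independent of $Y_0$. In particular, $Y$ is Gaussian if $Y_0$ is.
\item For every $t>0$, almost surely neither $D_t$ nor $Y_t$ belongs to $H_{-1}$.
\item For every $\alpha\in(0,1)$ there exist a potential with $\alpha$-H\"older derivative, and initial data satisfying (i), (ii), (iii)(a) with $Y_0$ deterministic, such that $\la Y^N_t,\phi\ra$ has a non-Gaussian limit for some $t>0$ and $\phi\in C_c^\infty$.
\end{enumerate}}

If $V\in C^3$, the limit in (\ref{mean}) is $\int_0^t\la X_s,f''_s\ra ds$, and we recover the law found in \cite{Unt1}. The H\"older condition in (iii)(b) serves only to propagate an initial fluctuation that is rougher than $H_{-1}$. We do not know whether it can be dropped in that case. Nor do we claim that $H_1$ is optimal for a single test function; see \cite{Zha} for rougher test functions in the Gaussian $\beta$-ensemble.

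The fundamental estimate is the following.

\begin{Theorem}[local law]\label{t:LL}
Let $V'$ be compactly supported and $K$-Lipschitz. There is a constant $C=C(\beta,K,T)$ such that, for all $N$, all deterministic initial configurations, and all $t\le T$, $z=a+\II b$, $p\ge2$ and $x\in\R$,
\begin{equation}\label{LL}
\|\la D^N_t,\ff_z\ra\|_p\le\frac{C\sqrt p}{b},\qquad\big|\E\,D^N_t\big((-\infty,x]\big)\big|\le C.
\end{equation}
\end{Theorem}

\noindent{\em Scheme of proof.} Section \ref{s:char} studies the characteristics. Its main point is a Riccati equation which shows that the It\^o correction, integrated along a characteristic, is bounded. In Section \ref{s:LL} we bound each of the two quantities in (\ref{LL}) in terms of the other, and conclude by Gronwall's lemma. Section \ref{s:gen} solves the dual equation. Parts 1 and 2 of the Main Theorem are proved in Section \ref{s:Gauss}, and parts 3 and 4 in Section \ref{s:opt}. Section \ref{s:supp} and the two appendices contain auxiliary results whose proofs do not use Sections \ref{s:char}--\ref{s:opt}.

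By Lemma \ref{l:supp}, replacing $V'$ with $v$ changes the processes only on an event of vanishing probability. {\em In Sections \ref{s:char}--\ref{s:Gauss} the drift is therefore a compactly supported $K$-Lipschitz function $v$.}

\section{Characteristics}\label{s:char}

In this section and the next, constants depend only on $\beta,K,T$. Let $\mu$ be a solution of (\ref{MV}), and let $M_t$ be the Stieltjes transform of $\mu_t$. Define
\[
\ell=\la\mu_t,|\ff_z|^2\ra=\frac{\Im M_t(z)}b,\qquad q=b^2\la\mu_t,|\ff_z|^4\ra.
\]
Then
\begin{equation}\label{basic}
|M'|\le\ell,\qquad q\le\ell,\qquad\ell-\Re M'=2q,\qquad b|M''|\le|\Im M'|+6q.
\end{equation}
The last inequality follows from $2b\ff_z^3=\Im(\ff_z^2)+2\II b^2|\ff_z|^4+4\II b^2|\ff_z|^2\ff_z^2$.

Fix $t\le T$ and $z$. The characteristic $z_s=a_s+\II b_s$ ending at $z$ is the solution of
\begin{equation}\label{char}
\dot z_s=-\theta M_s(z_s)-v(a_s),\qquad z_t=z.
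\end{equation}
Since $\dot b_s=-\theta\ell_sb_s<0$, it exists on all of $[0,t]$, and $b_s\ge b$. Here and below, $\ell_s$ and $q_s$ are evaluated at $(s,z_s)$.

\begin{Lemma}\label{l:char}
The values of $\Im M_s(z_s)$, $0\le s\le t$, differ by a factor at most $e^{2KT}$. Moreover,
\begin{equation}\label{charb}
\ell_s\le\frac C{t-s},\qquad\int_0^t\frac{ds}{b_s^2}\le\frac C{b\Im M_t(z)},\qquad\Im M_t(z)\le\frac C{\sqrt t}.
\end{equation}
In particular, $\mu_t$ has a density bounded by $C/\sqrt t$.
\end{Lemma}

\begin{proof}
By (\ref{MV}) and (\ref{alg}), $\partial_tM=\theta MM'+\la\mu_t,v\ff_z^2\ra$. Hence
\begin{align}
\frac d{ds}M_s(z_s)&=\la\mu_s,(v-v(a_s))\ff_{z_s}^2\ra,\label{dM}\\
\frac d{ds}M'_s(z_s)&=\theta M_s'(z_s)^2+2\la\mu_s,(v-v(a_s))\ff_{z_s}^3\ra.\label{dM'}
\end{align}
Since $\Im\ff_z^2=2b(x-a)|\ff_z|^4$, (\ref{dM}) gives $|\frac d{ds}\Im M_s(z_s)|\le2K\Im M_s(z_s)$. This is the first claim.

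Integrating $\dot b_s=-\theta\Im M_s(z_s)$ now gives $b_s\ge c(t-s)\Im M_s(z_s)$, which is the bound on $\ell_s$. The second bound follows from $\frac d{ds}b_s^{-1}=\theta\Im M_s(z_s)\,b_s^{-2}$. Finally, $\Im M_t(z)\le C\Im M_0(z_0)\le C/b_0\le C/(t\Im M_t(z))$.
\end{proof}

The trivial bound $|M'|\le\ell$ would give a factor $\log(b_0/b)$ in the next lemma. Removing it is what makes the second estimate in (\ref{LL}) possible.

\begin{Lemma}\label{l:Ric}
The ratio $r_s=M'_s(z_s)/\ell_s$ satisfies $|r_s|\le1$ and
\begin{equation}\label{Ric}
|\dot r_s-\theta\ell_s(r_s^2-r_s)|\le4K.
\end{equation}
Consequently $\int_0^t|\Im M'_s(z_s)|\,ds\le C$.
\end{Lemma}

\begin{proof}
The previous proof gives $|\dot\ell_s-\theta\ell_s^2|\le2K\ell_s$, and the last term of (\ref{dM'}) is at most $2K\ell_s$ in modulus. This yields (\ref{Ric}).

The function $G(r)=2|r|-|\Im r|$ is $3$-Lipschitz and takes values in $[0,2]$ on the unit disc. For a.e.\ $s$,
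\begin{align*}
\frac d{ds}G(r_s)&\le-\theta\ell_s\Big[2|r_s|(1-\Re r_s)+(2\Re r_s-1)|\Im r_s|\Big]+12K\\
&\le-\theta\ell_s|\Im r_s|+12K,
\end{align*}
where we used $|r|\ge|\Im r|$ and $\Re r\le1$. Since $\ell\Im r=\Im M'$, it remains to integrate over $[0,t]$.
\end{proof}

\section{The local law}\label{s:LL}

The initial configuration is now deterministic. We take $\mu=\tilde X^N$ in Section \ref{s:char}, and write $M^N,\ell^N,q^N$ for the corresponding quantities built from $X^N$. Set
\[
\Delta_t(z)=\la D^N_t,\ff_z\ra=N(M^N_t-M_t)(z),\qquad\zeta=b\Delta,\qquad u_t(x)=D^N_t\big((-\infty,x]\big),
\]
so that $\la D^N_t,\varphi\ra=-\int u_t\varphi'$. The number of particles seen from $z$ is measured by
\[
n=Nb^2\ell,\qquad n^N=Nb^2\ell^N=n+\Im\zeta.
\]
Both increase with $b$ and tend to $N$ as $b\to\infty$. Along the characteristic, Lemma \ref{l:char} gives
\begin{equation}\label{n}
n_s\ge c\,n_t,\qquad\int_0^t\frac{ds}{Nb_s^2}\le\frac C{n_t},\qquad\int_0^t\sqrt{\ell_s}\,ds\le C.
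\end{equation}

We must bound
\[
\Psi(t)=\sup_{s\le t}\,\sup_z\,\sup_{p\ge2}\frac{\|\zeta_s(z)\|_p}{\sqrt p},\qquad B(t)=\sup_{s\le t}\|\E u_s\|_{L^\infty}.
\]
Both are at most $2N$. By Cauchy's formula on the circle of radius $b/2$ around $z$,
\begin{equation}\label{Cauchy}
\|\Delta_s^{(k)}(z)\|_p\le C\Psi(t)\sqrt p\;b^{-k-1}\qquad(s\le t,\ k=0,1,2).
\end{equation}

\subsection{The equation along a characteristic}

Let $\varphi_z=b\,(v-v(a))\ff_z^2$. The only property of $v$ that we need is the resulting bound $|\varphi_z'|\le3Kb|\ff_z|^2$. By (\ref{Ito0})--(\ref{alg}), for fixed $z$,
\begin{equation}\label{dDelta}
\begin{split}
d\Delta={}&\Big[(\theta M+v(a))\Delta'+\theta(M^N)'\Delta+b^{-1}\la D^N,\varphi_z\ra+\gamma(M^N)''\Big]ds\\
&-\frac1{\sqrt N}\sum_i\ff_z^2(\lambda^i)\,dW^i.
\end{split}
\end{equation}
The first term disappears along the deterministic curve (\ref{char}). Thus $\zeta_s=\zeta_s(z_s)$ satisfies $\zeta_0=0$ and
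\begin{equation}\label{dzeta}
d\zeta_s=\Big[\theta\big((M^N)'-\ell\big)\zeta_s+\mathcal R_s+\gamma b_s(M^N)''\Big]ds+d\mathcal M_s.
\end{equation}
Here $\mathcal R_s=\la D^N_s,\varphi_{z_s}\ra$, and $\mathcal M$ is a martingale with $d\la\mathcal M,\overline{\mathcal M}\ra_s=q^N_sds$.

Since $\int b|\ff_z|^2dx=\pi$, we have $|\E\mathcal R_s|\le CB(s)$. By Lemma \ref{l:conc},
\begin{equation}\label{R1}
\|\mathcal R_s-\E\mathcal R_s\|_p\le C\sqrt p\,\big\|(q^N_s)^{1/2}\big\|_p.
\end{equation}
Now $q^N\le\ell^N\le\ell(1+|\zeta|/n)$. Together with (\ref{n}), this gives
\begin{equation}\label{R2}
\int_0^t\|\mathcal R_s\|_p\,ds\le C\int_0^tB(s)\,ds+C\sqrt p\,\Big(1+\frac{\Psi(t)\sqrt p}{n_t}\Big)^{1/2}.
\end{equation}

\subsection{Bound on the Stieltjes transform}

\begin{Lemma}\label{l:Psi}
$\Psi(t)\le C\big(1+\int_0^tB(s)\,ds\big)$.
\end{Lemma}

\begin{proof}
{\em Step 1: Duhamel's formula.} Along the characteristic, put
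\[
E_s=\exp\Big(\theta\int_s^t(M'-\ell)\Big),\qquad F_s=\exp\Big(-\frac\theta N\int_0^s\Delta'\Big),\qquad\Xi_s=\frac1N\int_0^s\Big(\frac{|\Delta|}b+|\Delta'|+b|\Delta''|\Big).
\]
The processes $F$ and $\Xi$ are adapted. The function $E$ is deterministic, and $|E_s|=\exp(-2\theta\int_s^tq)$ by (\ref{basic}). Therefore
\begin{equation}\label{E}
|E_s|\le1,\qquad\int_0^t|E_s|q_s\,ds\le\frac1{2\theta},\qquad\int_0^t|E_s|^2q_s\,ds=\frac{1-e^{-4\theta\int_0^tq}}{4\theta}.
\end{equation}
By (\ref{Cauchy}) and (\ref{n}),
\begin{equation}\label{Xi}
\|\Xi_t\|_p\le C_1\Psi(t)\sqrt p/n_t.
\end{equation}
Since $(M^N)'=M'+\Delta'/N$, equation (\ref{dzeta}) integrates to
\[
F_t\zeta_t=\int_0^tE_sF_s\Big[\mathcal R_s\,ds+\gamma b_s(M^N)''\,ds+d\mathcal M_s\Big].
\]

Fix $L>0$, and let $\tau$ be the minimum of $t$ and the first time at which $\Xi$ exceeds $L$. Up to time $\tau$ we have $e^{-\theta L}\le|F_s|\le e^{\theta L}$. By (\ref{basic}), (\ref{E}) and Lemma \ref{l:Ric},
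\[
\int_0^\tau|E_s|\,b_s|(M^N)''|\,ds\le C+L.
\]
The identity $2q=\ell-\Re M'$ and its analogue for $X^N$ give $\int_0^\tau|q^N-q|\le L$. So the stochastic integral stopped at $\tau$ has bracket at most $e^{2\theta L}(\frac1{4\theta}+L)$, and its $L^p$-norm is at most $C_L\sqrt p$. We conclude that, on $\{\Xi_t\le L\}$, $|\zeta_t|$ is dominated by a random variable $Z$ with
\begin{equation}\label{Z}
\|Z\|_p\le C_L\Big(\sqrt p+\int_0^t\|\mathcal R_s\|_p\,ds\Big).
\end{equation}

{\em Step 2: points where $n$ is large.} Let $\eps>0$ be an absolute constant, to be chosen at the end. Put
\[
\Lambda=\eps\Psi(t)+C_*\Big(1+\int_0^tB\Big),\qquad A=\Lambda\sqrt p,\qquad L=eC_1/\eps.
\]
Suppose that $n_t(z)\ge A$. Then $\Psi(t)\sqrt p/n_t\le1/\eps$, so $\PP[\Xi_t>L]\le e^{-p}$ by (\ref{Xi}) and Markov's inequality. By (\ref{R2}) and (\ref{Z}), $\|Z\|_p\le C_\eps\sqrt p\,(1+\int_0^tB)$. Choosing $C_*=eC_\eps$, we get $\PP[Z>A]\le e^{-p}$. Hence
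\begin{equation}\label{tail}
\PP\big[|\zeta_t(z)|>A\big]\le2e^{-p}\qquad\text{whenever }n_t(z)\ge A.
\end{equation}

{\em Step 3: the remaining points.} If $A\ge N$, then $|\zeta|\le2A$ everywhere. If $n_t(z)<A<N$, choose $z'=a+\II b'$ with $b'>b$ and $n_t(z')=A$. We have $|\Delta'|\le(n^N+n)/b^2$ at every point. By the monotonicity of $n$ and $n^N$,
\[
|\Delta(z)-\Delta(z')|\le(n^N+n)(z')\int_b^{b'}\frac{dy}{y^2}\le\frac{2A+|\zeta(z')|}b.
\]
Thus $|\zeta(z)|\le2|\zeta(z')|+2A$, and (\ref{tail}) applies at $z'$.

In all cases $\PP[|\zeta_t(z)|>4\Lambda\sqrt p\,]\le2e^{-p}$ for every $p\ge2$. The same holds at earlier times with the same $\Lambda$. Integrating this Gaussian tail gives $\Psi(t)\le C_0\Lambda$ with an absolute constant $C_0$. Take $\eps=1/(2C_0)$ and use that $\Psi(t)$ is finite.
\end{proof}

\subsection{Bound on the expected counting function}

\begin{Lemma}\label{l:B}
$B(t)\le C\big(1+\Psi(t)+\int_0^tB(s)\,ds\big)$.
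\end{Lemma}

\begin{proof}
Let $U_t(z)=-\la D^N_t,\log(\cdot-z)\ra=\int u_t\ff_z\,dx$. Then $U'=\Delta$, and $\frac1\pi\Im U_t$ is the Poisson integral of $u_t$. By (\ref{Ito0})--(\ref{alg}), along the characteristic,
\[
\frac d{ds}\E U_s(z_s)=\gamma M'_s+\E\Big[\frac{\theta\Delta^2}{2N}+\frac{\gamma\Delta'}N+\la D^N_s,(v-v(a_s))\ff_{z_s}\ra\Big].
\]
Take imaginary parts. The first term is handled by Lemma \ref{l:Ric}, and the next two by (\ref{Cauchy}) and (\ref{n}). For the last one, the derivative of $(v-v(a))\Im\ff_z$ is bounded by $3Kb|\ff_z|^2$. With $\Psi=\Psi(t)$, we obtain
\begin{equation}\label{EU}
|\E\Im U_t(z)|\le C\Big(1+\frac{\Psi^2+\Psi}{n_t(z)}+\int_0^tB\Big).
\end{equation}

Let $t>0$, $\bar u=\E u_t$, $S=\|\bar u\|_{L^\infty}$ and $A=1+\Psi$. If $A\ge N/10$, then $S\le10A$. Otherwise fix $x$ and consider $z=x+3b+\II b$. As $b$ goes from $0$ to $\infty$, $n_t(z)$ goes from $0$ to $N/10$, by (\ref{charb}). Choose $b$ so that $n_t(z)=A$.

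The interval $J=[x,x+6b]$ satisfies $N\mu_t(J)\le10A$. Since the distribution function of $X^N_t$ is nondecreasing, $\bar u\ge\bar u(x)-10A$ on $J$. The harmonic measure of $J$ seen from $z$ is $\omega=\frac2\pi\arctan3>\frac34$. Therefore
\[
\tfrac1\pi\E\Im U_t(z)\ge\omega\,(\bar u(x)-10A)-(1-\omega)S.
\]
Using the point $x-3b+\II b$, we bound $-\bar u(x)$ in the same way. Taking the supremum over $x$,
\[
(2\omega-1)S\le10A+\tfrac1\pi\sup_{n_t(z)=A}|\E\Im U_t(z)|.
\]
The lemma now follows from (\ref{EU}), because $(\Psi^2+\Psi)/A=\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LL}]
Lemmas \ref{l:Psi} and \ref{l:B} give $B(t)\le C(1+\int_0^tB)$. By Gronwall's lemma $B(T)\le C$, and then $\Psi(T)\le C$.
\end{proof}

\subsection{Test functions in $H_1$}

\begin{Lemma}\label{l:H1}
For $0<t\le T$ and compactly supported $\varphi\in H_1$,
\[
\|\la D^N_t,\varphi\ra\|_2\le Ct^{-1/2}\big(\|\varphi'\|_{L^1}+\|\varphi'\|_{L^2}\big).
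\]
\end{Lemma}

\begin{proof}
Let $k$ be the uniform probability density on $[-1/N,1/N]$. At the point $x+\II/N$ we have $n=\Im M_t\le Ct^{-1/2}$, and hence $\|n^N\|_2\le Ct^{-1/2}$ by Theorem \ref{t:LL}. Moreover,
\[
|u_t-u_t*k|(x)\le2(n+n^N)(x+\II/N),\qquad(X^N_t*k)(x)\le n^N(x+\II/N).
\]
The first inequality gives $\|\la D^N_t,\varphi-\varphi*k\ra\|_2\le Ct^{-1/2}\|\varphi'\|_{L^1}$. The mean of $\la D^N_t,\varphi*k\ra$ is at most $B(T)\|\varphi'\|_{L^1}$ in modulus. By Lemma \ref{l:conc} and Jensen's inequality, its variance is at most
\[
C\,\E\la X^N_t*k,|\varphi'|^2\ra\le Ct^{-1/2}\|\varphi'\|_{L^2}^2.\qedhere
\]
\end{proof}

\section{Generators and the dual equation}\label{s:gen}

From now on constants may also depend on $v$ and $R$.

\begin{Lemma}\label{l:L}
Let $f\in H_\infty$ be real, and let $\nu,\nu'$ be probability measures. For $k\ge0$,
\[
\|\LL_\nu f\|_{H_k}\le C_k\|f\|_{H_{k+2}},\qquad\|(\LL_\nu-\LL_{\nu'})f\|_{H_k}\le C_k\mathcal W_1(\nu,\nu')\|f\|_{H_{k+3}}.
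\]
For $k\ge1$, not necessarily an integer, $\int|\xi|^{2k}\,\overline{\hat f}\;\widehat{\LL_\nu f}\,d\xi\le0$.
\end{Lemma}

\begin{proof}
The operator $\LL_\nu$ is an average of the operators $\LL_{\delta_y}$, which are conjugate to $\LL_{\delta_0}$ by translations. From $(e^{\II\xi x}-1)/x=\II\int_0^\xi e^{\II\eta x}d\eta$ we get, for $\xi>0$,
\[
\widehat{\LL_{\delta_0}f}(\xi)=-\theta G(\xi),\qquad G(\xi)=\int_\xi^\infty\eta\hat f(\eta)\,d\eta.
\]
The first bound is then Hardy's inequality. The second follows from it, because $\partial_y\LL_{\delta_y}=[\LL_{\delta_y},\partial_x]$. Finally, $\xi\hat f=-G'$, so the last integral equals
\[
2\theta\Re\int_0^\infty\xi^{2k-1}\overline{G'}G\,d\xi=-\theta(2k-1)\int_0^\infty\xi^{2k-2}|G|^2d\xi\le0.\qedhere
\]
\end{proof}

Consider (\ref{dual}) with $X$ replaced by an arbitrary $\mathcal W_1$-continuous path $\nu$. By Lemma \ref{l:L} and integration by parts, for each integer $k\ge2$,
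\[
(f,\LL_\nu f-v_\delta f')\le C_{k,\delta}\,(f,f),\qquad\text{where }(f,h)=\int(fh+f^{(k)}h^{(k)}).
\]
Friedrichs' method (truncation in frequency) therefore gives a unique solution $f^\delta\in C^1([0,t],H_\infty)$. For fixed $\delta$, all its Sobolev norms are bounded uniformly in $\nu$. Put $g^\delta=(f^\delta)'$ and $v_0=v$.

\begin{Lemma}\label{l:dual}
The following statements hold uniformly in $\nu$ and in $0\le s\le t\le T$.
\begin{itemize}
\item[(a)] $\|g^\delta_s\|_{L^\infty}\le C\|\phi'\|_{L^\infty}$ and $\|g^\delta_s\|_{L^2}\le C\|\phi'\|_{L^2}$.
\item[(b)] $\sup_{0\le\delta'\le\delta}\|((v_\delta-v_{\delta'})g^\delta_s)'\|_{L^2}\le e(\delta)$, where $e(\delta)$ depends on $\phi$ and tends to $0$ with $\delta$.
\item[(c)] $g^\delta_s$ converges in $L^2$ to a limit $g^\nu_s$. This limit is continuous in $\nu$ for the distance $\sup_s\mathcal W_1(\nu_s,\nu'_s)$.
\item[(d)] If $v'$ is $\alpha$-H\"older and $0<\kappa<\min(\alpha,\frac12)$, then $\|g^\nu_s\|_{H_\kappa}\le C_\kappa\|\phi'\|_{H_\kappa}$.
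\end{itemize}
\end{Lemma}

\begin{proof}
Write $w=v_\delta$ and $g=g^\delta$, so that $|w'|\le K$. In the reversed time $\tau=t-s$,
\[
\partial_\tau g=(\LL_\nu f^\delta)'-wg'-w'g,\qquad(\LL_\nu f^\delta)'(x)=\theta\int\frac{g(y)-g(x)-g'(x)(y-x)}{(y-x)^2}\,\nu(dy).
\]

(a) The integral is nonpositive at a maximum of $g$ and nonnegative at a minimum. Since $g$ vanishes at infinity, the maximum principle gives the first bound. Lemma \ref{l:L} with $k=1$ gives $\partial_\tau\|g\|_{L^2}^2\le K\|g\|_{L^2}^2$, hence the second.

(b) Lemma \ref{l:L} with $k=2$ gives
\[
\partial_\tau\|g'\|_{L^2}^2\le3K\|g'\|_{L^2}^2+2\|w''\|_{L^2}\|g\|_{L^\infty}\|g'\|_{L^2}.
\]
Therefore
\begin{equation}\label{g'}
\|g'\|_{L^2}\le C_\phi(1+\|v_\delta''\|_{L^2}).
\end{equation}
As $\|v_\delta-v_{\delta'}\|_{L^\infty}\le C\delta$, the norm in (b) is at most $C_\phi(\|v'_\delta-v'_{\delta'}\|_{L^2}+\delta+\delta\|v''_\delta\|_{L^2})$. The function $\delta v''_\delta$ is the convolution of $v'\in L^2$ with a rescaled kernel of integral zero, so it tends to $0$ in $L^2$. This proves (b). The argument is that of the commutator lemma of DiPerna and Lions \cite{DL}.

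(c) Let $\delta'\le\delta$, and compare the solutions for $(\delta',\nu')$ and $(\delta,\nu)$. The difference of their derivatives solves the equation for $(\delta',\nu')$, with zero terminal value and with source $((v_\delta-v_{\delta'})g^\delta)'+((\LL_{\nu'}-\LL_\nu)f^\delta)'$. By the $L^2$ estimate in (a), its norm is at most $Ce(\delta)+C_{\delta,\phi}\sup_s\mathcal W_1(\nu_s,\nu'_s)$. Both claims follow.

(d) Let $[g]^2=\iint(g(x)-g(y))^2|x-y|^{-1-2\kappa}dx\,dy$. By Lemma \ref{l:L} with $k=1+\kappa$, the nonlocal term does not increase $[g]^2$. After integration by parts, the term $-wg'$ contributes
\[
\iint\frac{(g(x)-g(y))^2}{|x-y|^{1+2\kappa}}\Big(w'(x)+w'(y)-(1+2\kappa)\frac{w(x)-w(y)}{x-y}\Big)dx\,dy\le4K[g]^2.
\]
Since $\kappa<\alpha$, we also have $[w'g]\le K[g]+C_\kappa\|v'\|_{C^\alpha}\|g\|_{L^2}$. Gronwall's lemma gives the bound for $g^\delta$, and it passes to the limit.
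\end{proof}

Let $\mu,\tilde\mu$ be two compactly supported solutions of (\ref{MV}), and take $\nu=\frac12(\mu+\tilde\mu)$. Then
\[
\frac d{ds}\la\tilde\mu_s-\mu_s,f^\delta_s\ra=\la\tilde\mu_s-\mu_s,(v_\delta-v)g^\delta_s\ra=O(\delta).
\]
Letting $\delta\to0$, we find
\begin{equation}\label{duality}
\la\tilde\mu_t-\mu_t,\phi\ra=-\int(\tilde\mu_0-\mu_0)\big((-\infty,x]\big)\,g^\nu_0(x)\,dx.
\end{equation}
In view of (a), this implies
\begin{equation}\label{stab}
\mathcal W_1(\mu_t,\tilde\mu_t)\le C\,\mathcal W_1(\mu_0,\tilde\mu_0).
\end{equation}
In particular, uniqueness holds for (\ref{MV}).

\section{Gaussianity of the fluctuation process}\label{s:Gauss}

In \S\ref{s:tight} and \S\ref{s:ident} the initial configurations are deterministic, contained in $[-R_0,R_0]$, and such that $X^N_0\to X_0$. Let $\Omega_R$ be the event that all particles stay in $[-R,R]$ up to time $T$. By Lemma \ref{l:supp}, its probability tends to $1$.

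\subsection{Tightness}\label{s:tight}

Let $b\le R+1$. By (\ref{LL}), (\ref{Cauchy}) and (\ref{R1}), the drift in (\ref{dDelta}) has $L^p$-norm at most $C_pb^{-3}$. The bracket of the martingale grows at rate at most $b^{-4}$. Hence $\|\Delta_t(z)-\Delta_s(z)\|_p\le C_p|t-s|^{1/2}b^{-3}$. Interpolating with (\ref{LL}), we get, for $0<\eps<\frac12$,
\[
\|\Delta_t(z)-\Delta_s(z)\|_p\le C_p|t-s|^{\eps/2}\,b^{-1-2\eps}.
\]
Given $\sigma>1$, choose $\eps$ and $\sigma'$ with $1+2\eps<\sigma'<\sigma$. Lemma \ref{l:Sob} yields
\[
\Big\|{\bf1}_{\Omega_R}\|D^N_t-D^N_s\|_{H_{-\sigma'}}\Big\|_p\le C_p|t-s|^{\eps/2}.
\]
By Kolmogorov's criterion with $p>2/\eps$, ${\bf1}_{\Omega_R}D^N$ is bounded in probability in a space of H\"older continuous $H_{-\sigma'}$-valued paths. On distributions supported in $[-R,R]$, the embedding $H_{-\sigma'}\subset H_{-\sigma}$ is compact. Therefore $D^N$ is tight in $C([0,T],H_{-\sigma})$.

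Combined with (\ref{stab}), this also shows that $\sup_s\mathcal W_1(X^N_s,X_s)\to0$ in probability.

\subsection{Identification of the limit}\label{s:ident}

Insert the deterministic solution of (\ref{dual}) into (\ref{Ito}):
\begin{align*}
\la D^N_t,\phi\ra={}&\gamma\int_0^t\la X^N_s,(f^\delta_s)''\ra ds+\frac1{\sqrt N}\sum_i\int_0^tg^\delta_s(\lambda^i_s)\,dW^i_s\\
&+\int_0^t\la D^N_s,(\LL_{\nu^N_s}-\LL_{X_s})f^\delta_s\ra ds+\int_0^t\la D^N_s,(v_\delta-v)g^\delta_s\ra ds.
\end{align*}
Fix $\delta$ and let $N\to\infty$. The first term converges in probability to $\gamma\int_0^t\la X_s,(f^\delta_s)''\ra ds$. The second is a continuous martingale whose bracket is bounded and converges in probability to $\int_0^t\la X_s,(g^\delta_s)^2\ra ds$. It is therefore asymptotically Gaussian. The third term is bounded by
\[
C_\delta\sup_s\|D^N_s\|_{H_{-2}}\,\sup_s\mathcal W_1(\nu^N_s,X_s),
\]
so it tends to $0$ in probability. In the fourth term the test function is supported in a fixed interval. By Lemmas \ref{l:H1} and \ref{l:dual}(b), this term has $L^2(\PP)$-norm at most $Ce(\delta)$, {\em uniformly in $N$}.

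The same argument applies to any finite linear combination of variables $\la D^N_{t_j},\phi_j\ra$. Hence any limit law of such a combination lies within distance $o(1)$, as $\delta\to0$, of a Gaussian law, in the quadratic Wasserstein metric. The mean and variance of that Gaussian law are given by (\ref{mean}) and (\ref{cov}) with $f^\delta$ in place of $f$. It follows that these means converge and that the limit law is Gaussian. The variances converge to (\ref{cov}) by Lemma \ref{l:dual}(c), since $X_s$ has a density bounded by $C/\sqrt s$.

Thus $D^N\to D$ in law. The statement for $\phi\in H_1$ follows by density from Lemma \ref{l:H1}, because on $\Omega_R$ we may cut off $\phi$ outside $[-R,R]$. If $V\in C^3$, then $(f^\delta_s)''$ is bounded in $L^2$ by (\ref{g'}). It then converges weakly to $f''_s$, and the limit in (\ref{mean}) may be taken inside the integral.

\subsection{Random initial conditions}

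Assume (i) and (ii). The convergence just proved holds along every admissible deterministic sequence, and the limit depends only on $X_0$. So for every bounded continuous functional $\Phi$,
\[
\E[\Phi(D^N)\,|\,\lambda_0]\to\E\Phi(D)\quad\text{in probability}.
\]
This proves part 1 of the Main Theorem. It also shows that $D^N$ is asymptotically independent of $I^N$, which is a function of $\lambda_0$.

Now assume (iii), and fix $\sigma>1$. Take $\kappa=0$ in case (a), and $0<\kappa<\min(\alpha,\frac12,\sigma-1)$ in case (b). We work on the event that the initial configuration lies in $[-R_0,R_0]$. Let $u^N$ be the distribution function of $Y^N_0$. Since $Y^N_0$ has zero mass and bounded support, $\|u^N\|_{H_{-\kappa}}\le C\|Y^N_0\|_{H_{-1-\kappa}}$. By (\ref{duality}),
\[
\la I^N_t,\phi\ra=-\int u^Ng^{\nu}_0\,dx,\qquad\nu=\tfrac12(\tilde X^N+X).
\]
Lemma \ref{l:dual}(a),(d) shows that $\sup_t\|I^N_t\|_{H_{-1-\kappa}}$ is bounded in probability. Next,
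\[
\frac d{dt}\la I^N_t,\phi\ra=\la I^N_t,\LL_{\nu_t}\phi-v\phi'\ra,\qquad\|\LL_{\nu_t}\phi-v\phi'\|_{H_{1+\kappa}}\le C\|\phi\|_{H_4}.
\]
So $I^N$ is Lipschitz in time with values in $H_{-4}$, with a constant that is bounded in probability. By interpolation and compactness, $I^N$ is tight in $C([0,T],H_{-\sigma})$.

By (\ref{stab}) and Lemma \ref{l:dual}(c), $g^\nu_0\to f'_0$ in $L^2$, in probability. In case (b) the convergence also holds in $H_\kappa$, by (d) with a slightly larger exponent. Therefore
\[
\la I^N_t,\phi\ra-\la Y^N_0,f_0\ra\to0\quad\text{in probability}.
\]
Here $f_0$ is any primitive of $f'_0$, so it belongs locally to $H_{1+\kappa}$. Approximating it by smooth functions in that norm, we get $\la Y^N_0,f_0\ra\to\la Y_0,f_0\ra$ in law, jointly for finitely many pairs $(t,\phi)$. Part 2 follows.\hfill$\Box$

\section{Optimality}\label{s:opt}

\subsection{The Sobolev exponent}

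We prove part 3, starting with
\begin{equation}\label{inf}
\E\|D_t-\E D_t\|^2_{H_{-1}}=\infty.
\end{equation}
By (\ref{cov}), the variance at time $t$ is at least that of the system restarted from $X_{t'}$ at any time $t'<t$. So we may assume that $t$ is as small as we wish.

Fix $z$ and deterministic initial configurations with $X^N_0\to X_0$. By (\ref{dzeta}) and Theorem \ref{t:LL},
\[
\zeta_t=\int_0^tE_s\,d\mathcal M_s+\int_0^tE_s\big(\mathcal R_s+\gamma b_sM''_s\big)ds+O_z(1/N)\quad\text{in }L^2(\PP).
\]
The first integral has $L^2$-norm $\Sigma_N=(\int_0^t|E_s|^2\,\E q^N_s\,ds)^{1/2}$. By (\ref{R1}) and the Cauchy--Schwarz inequality, the second has standard deviation at most $C\sqrt t\,\Sigma_N$. Assume $C\sqrt t\le\frac12$ and let $N\to\infty$. The characteristics converge by (\ref{stab}), and the moments converge by (\ref{LL}). Using (\ref{E}), we obtain
\begin{equation}\label{lower}
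{\rm Var}\big(b\la D_t,\ff_z\ra\big)\ge\frac1{16\theta}\Big(1-e^{-4\theta\int_0^tq_sds}\Big),
\end{equation}
where $q_s$ now refers to $\mu=X$.

Let $a$ be a Lebesgue point of the density $\rho$ of $X_t$, with $\rho(a)>0$. As $b\to0$, we have $b\ell_t\to\pi\rho(a)$ and $q_t/\ell_t\to\frac12$. By Lemma \ref{l:char}, $\ell_s\asymp1/b$ on $[t-\eps b,t]$ for small $\eps$, with constants depending on $a$ but not on $\eps$. By (\ref{Ric}), the ratio $q/\ell=(1-\Re r)/2$ has derivative at most $\theta\ell+2K$ in modulus. If $\eps$ is small enough, this ratio therefore stays above $\frac14$ on $[t-\eps b,t]$. Hence $\liminf_{b\to0}\int_0^tq_sds>0$.

By (\ref{lower}) and Fatou's lemma, $\liminf_{b\to0}\int{\rm Var}(b\la D_t,\ff_z\ra)\,da>0$. Integrating against $db/b$ and using (\ref{Planch}) gives (\ref{inf}).

Suppose now that $y+D_t\in H_{-1}$ with positive probability, for some deterministic $y$. If $D'_t$ is an independent copy of $D_t$, then $\|D_t-D'_t\|_{H_{-1}}$ is finite with positive probability. By Fernique's theorem it has a finite second moment, which contradicts (\ref{inf}). Conditioning on $Y_0$ completes the proof.\hfill$\Box$

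\subsection{The regularity of the potential}

We prove part 4 by placing one particle near a point where the limiting flow is not unique. Let $X_0$ be the semicircle law on $[2,4]$. Choose $V'$ smooth away from $0$, with
\[
V'(x)=2\theta(x-3)\quad(|x|\ge1),\qquad V'(x)=\theta\int\frac{X_0(dy)}{x-y}-{\rm sgn}(x)|x|^\alpha\quad(|x|\le\tfrac12).
\]
Then $X_t\equiv X_0$ solves (\ref{MV}). The system (\ref{SDE}) has a weak solution by Girsanov's theorem. Place $N-1$ particles at the quantiles of $X_0$ of order $(j-\frac12)/(N-1)$, and the last one at $\pm\eps$. The distribution function of $Y^N_0$ is bounded by $2$, and $Y^N_0\to\delta_{\pm\eps}-X_0$ in $H_{-2}$.

For fixed small $\eps$, modify $V$ on $(-\eps/2,\eps/2)$ to make it smooth, keeping $V'$ bounded there uniformly in $\eps$. Parts 1 and 2 apply to the modified system. For test functions supported away from $[2,4]$, the dual equation is the transport equation of the vector field $\theta\int\frac{X_0(dy)}{x-y}-V'(x)$. If $T$ is small, independently of $\eps$, and $\phi\in C_c^\infty(-1,1)$, then $f_s$ stays supported away from $[2,4]$. So (\ref{mean}) and (\ref{cov}) vanish, and, in probability,
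\[
\sup_{t\le T}\Big|\sum_i\phi(\lambda^i_t)-\phi(\pm x^\eps_t)\Big|\to0,\qquad x^\eps_t=\big(\eps^{1-\alpha}+(1-\alpha)t\big)^{1/(1-\alpha)}<\tfrac12.
\]
In particular, with probability tending to $1$, no particle visits $[-\eps/2,\eps/2]$. The same convergence therefore holds for the unmodified system.

Fix $\phi$ with $\phi(x)=x$ on $[-\frac12,\frac12]$. By a diagonal argument, we may let $\eps=\eps_N\to0$ slowly enough that $\la Y^N_T,\phi\ra\to\pm x^0_T$ for either choice of sign. Now choose the sign by a fair coin toss. Then $Y_0=\delta_0-X_0$ is deterministic, whereas the limit of $\la Y^N_T,\phi\ra$ takes the two values $\pm x^0_T\ne0$ with probability $\frac12$ each.\hfill$\Box$

\section{Large deviation bound for the support of the measure}\label{s:supp}

\begin{Lemma}\label{l:supp}
There is a radius $R=R(\beta,C_V,R_0,T)$ with the following property. Let the drift $v$ be Lipschitz and compactly supported, with $xv(x)\ge-C_V(1+x^2)$, and let the initial configuration lie in $[-R_0,R_0]$. Then, for some $c,C>0$ depending also on $v$,
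\[
\PP\Big[\sup_{t\le T}\max_i|\lambda^i_t|>R\Big]\le Ce^{-cN}.
\]
\end{Lemma}

\begin{proof}
Let $\varrho_0=R_0+8$ and $\dot\varrho=2C_V\varrho+\theta+2|\gamma|$. Define
\[
h(x)=\frac1{\varrho_t-x}+\frac1{\varrho_t+x},\qquad\psi(x)=\frac1{(\varrho_t-x)^2}+\frac1{(\varrho_t+x)^2},\qquad G_t=\la X^N_t,h\ra.
\]
Until $G$ reaches $1$, all particles lie in $(-\varrho_t,\varrho_t)$, at distance at least $1/N$ from its endpoints. During that time,
\[
\tfrac12\la X^N,\LL_{X^N}h\ra\le\theta\la X^N,\psi\ra,\qquad\tfrac1N\la X^N,h''\ra\le2\la X^N,\psi\ra,\qquad-vh'\le2C_V\varrho_t\psi.
\]
The first inequality comes from (\ref{alg}). The third follows from $h'=4\varrho x/(\varrho^2-x^2)^2$ and $\psi=2(\varrho^2+x^2)/(\varrho^2-x^2)^2$.

Since $\partial_th=-\dot\varrho\psi$, (\ref{Ito0}) shows that $G$, stopped at $1$, is a nonnegative supermartingale. It reaches $1$ with probability at most $G_0\le2/(\varrho_0-R_0)=\frac14$. So $S=\sup_{t\le T}\max_i|\lambda^i_t|$ is at most $\varrho_T$ with probability at least $\frac34$. The concentration of $S$ given by Lemma \ref{l:conc} proves the claim with $R=\varrho_T+1$.
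\end{proof}

The bound $2/(\varrho_0-R_0)$ does not depend on the cut-off of $V'$. Letting $\varrho_0\to\infty$ thus shows that (\ref{SDE}) does not explode.

The lemma also gives existence for (\ref{MV}). Approximate any $\mu_0$ supported in $[-R_0,R_0]$ by empirical measures. Since $v$ is bounded, (\ref{Ito0}) shows as in \cite{RS} that the empirical processes are tight and that their limit points solve (\ref{MV}). These limit points are supported in $[-R,R]$, where $v=V'$.

\section{Appendix. Gaussian concentration}

\begin{Lemma}\label{l:conc}
Let the drift be compactly supported and $K$-Lipschitz, and let the initial configuration be deterministic. Let $\varphi$ be Lipschitz, with $|\varphi'|\le h$ a.e.\ for a bounded continuous function $h$. Then, for $t\le T$ and $p\ge2$,
\[
\big\|\la D^N_t,\varphi\ra-\E\la D^N_t,\varphi\ra\big\|_p\le C\sqrt p\,\big\|\la X^N_t,h^2\ra^{1/2}\big\|_p.
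\]
Moreover, $S=\sup_{t\le T}\max_i|\lambda^i_t|$ satisfies $\PP[|S-\E S|>x]\le2e^{-cNx^2}$. The constants depend only on $K$ and $T$.
\end{Lemma}

\begin{proof}
Let $\lambda$ and $\lambda'$ be driven by $W$ and $W+\eta$, where $\eta$ is a Cameron--Martin path. The repulsion is the gradient of a concave function on the set of ordered configurations. Hence
\[
\tfrac12\tfrac d{dt}|\lambda-\lambda'|^2\le K|\lambda-\lambda'|^2+N^{-1/2}|\dot\eta|\,|\lambda-\lambda'|,
\]
and so $\sup_{t\le T}|\lambda_t-\lambda'_t|\le CN^{-1/2}\|\dot\eta\|_{L^2}$ a.s.

Expand $W$ in an orthonormal basis of the Cameron--Martin space. Let $\lambda^{(m)}$ be the conditional expectation of $\lambda_t$ given the first $m$ coordinates. It is a $CN^{-1/2}$-Lipschitz function of a standard Gaussian vector, and it converges to $\lambda_t$ a.s.\ and in every $L^p$.

For Lipschitz functions $F$ of a standard Gaussian vector, the Maurey--Pisier inequality \cite{Pis} states that $\|F-\E F\|_p\le C\sqrt p\,\||\nabla F|\|_p$. For $\varphi\in C^1$, apply it to $F=\sum_i\varphi(\lambda^{(m),i})$. We have $|\nabla F|^2\le\frac CN\sum_ih(\lambda^{(m),i})^2$, and we let $m\to\infty$. General $\varphi$ are reached by mollification. The last claim follows in the same way from Gaussian concentration for Lipschitz functions.
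\end{proof}

\section{Appendix. Stieltjes transforms}

Let $Z$ be a real, compactly supported distribution, and $S(z)=\la Z,\ff_z\ra$. By Plancherel's formula, $\int|S(a+\II b)|^2da$ is a constant multiple of $\int_0^\infty|\hat Z(\xi)|^2e^{-2b\xi}d\xi$. Hence, for $\sigma>0$,
\begin{equation}\label{Planch}
\|Z\|^2_{H_{-\sigma}}\asymp\int_0^1db\;b^{2\sigma-1}\int da\;|S(a+\II b)|^2.
\end{equation}

\begin{Lemma}\label{l:Sob}
Let $Z$ be a random signed measure supported in $[-R,R]$. Let $p\ge2$, $1\le\kappa\le2$ and $\sigma>\kappa$. If $\|S(z)\|_p\le Ab^{-\kappa}$ for $0<b\le R+1$, then $\big\|\|Z\|_{H_{-\sigma}}\big\|_p\le C(R,\sigma,\kappa)\,A$.
\end{Lemma}

\begin{proof}
Put $\varrho=R+1$. The function $(1-\varrho^2/w^2)^2S(w)$ is holomorphic for $|w|>R$ and vanishes at infinity. On the circle $|w|=\varrho$ we have $|1-\varrho^2/w^2|=2|\Im w|/\varrho$, so this function has $L^p(\PP)$-norm at most $CA$ there. Cauchy's formula gives $\|S(z)\|_p\le CA/|z|$ for $|z|\ge2\varrho$. Thus $\|S(z)\|_p\le CAb^{-\kappa}/(1+|a|)$ whenever $b\le1$. We conclude by (\ref{Planch}) and Minkowski's inequality.
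\end{proof}

\end{document}
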